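# Presenting affine $q$-Schur algebras for all $n$ and $r$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doty and Green presented the affine $q$-Schur algebra $S(n,r)$ over $\mathbb Q(v)$ when $n>r$. We give an explicit finite presentation for all $n$ and $r$, over any commutative ring in which $q$ is invertible. Over $\mathbb Q(v)$ we also extend the Doty–Green presentation itself to all $n\ge2$ and all $r$, by adjoining $\lfloor r/n\rfloor+1$ generators. This number is optimal when $n$ divides $r$. The main tool is a quadratic straightening law, which also presents the integral Hall algebra of the cyclic quiver. Finally, we give generators for the kernel of the map from the quantum loop algebra of $\mathfrak{gl}_n$ onto the affine $q$-Schur algebra.

## 1. Introduction

Let $\mathcal Z=\mathbb Z[q,q^{-1}]$ and $n,r\ge1$. Let $S=S(n,r)$ be the affine $q$-Schur algebra over $\mathcal Z$ [Gr, Lu, VV], recalled in §2. Put $q=v^2$ and $\mathbf S=\mathbf S(n,r)=\mathbb Q(v)\otimes_{\mathcal Z}S$.

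### 1.1. Previous results

* For $n>r$, Doty and Green [DGr] presented $\mathbf S(n,r)$ by Chevalley generators, extending the finite-type theorem of Doty and Giaquinto [DGi].
* For $n\le r$ the Chevalley generators generate a proper subalgebra [Lu]. McGerty [Mc] presented this subalgebra; see also [DDF, Ch. 5].
* Deng, Du and Fu presented $\mathbf S(r,r)$ [DDF, Thm. 5.3.5], and left the case $n<r$ open [DDF, Rem. 5.3.6].
* Fu and Liu [FL] treated all $n\ge 2$ and $r$ in the classical case $q=1$ over $\mathbb Q$, using infinitely many generators and relations.

There are also diagrammatic presentations of affine $q$-web and $q$-Schur monoidal categories [SSW]. These allow arbitrarily many strands and so address a different problem. To my knowledge, no explicit presentation of $\mathbf S(n,r)$ was known for general $n<r$.

### 1.2. Notation

Let $I=\mathbb Z/n\mathbb Z$, let $\varepsilon_i$ be the standard basis of $\mathbb Z^I$, and put $\delta=\sum_i\varepsilon_i$. Order $\mathbb Z^I$ componentwise, and write
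$$|\alpha|=\sum_i\alpha_i,\qquad \alpha\cdot\beta=\sum_i\alpha_i\beta_i,\qquad(\tau\alpha)_i=\alpha_{i-1},\qquad\bar\alpha=\alpha-\tau\alpha .$$
Let $\Lambda=\{\lambda\in\mathbb N^I:|\lambda|=r\}$. The symbol $1_\lambda$ means $0$ if $\lambda\notin\Lambda$. Symbols such as $e_\alpha$ and $u_\alpha$ mean $0$ if $\alpha\notin\mathbb N^I$.

For $a,j\in\mathbb Z$ put
$$\binom aj_q=\prod_{s=1}^j\frac{1-q^{a-s+1}}{1-q^s}\in\mathcal Z\quad(j\ge0),\qquad\binom aj_q=0\quad(j<0).$$
For vectors put $\binom\mu\gamma_q=\prod_i\binom{\mu_i}{\gamma_i}_q$. Let $k!_q=\prod_{s=1}^k\binom s1_q$.

For $\alpha,\beta\in\mathbb N^I$ with $\beta\not\le\tau\alpha$, the **straightening relation** is
$$\sum_{0\le\gamma\le\beta}q^{\gamma\cdot(\gamma-\mu)}\left(\binom{\mu-\delta}{\gamma}_q-\binom{\mu-\delta}{\gamma-\delta}_q\right)e_{\alpha+\gamma}\,e_{\beta-\gamma}=0,\qquad\text{where }\mu_i=\beta_{i+1}-\alpha_i.\tag{S}$$
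The coefficient of $e_\alpha e_\beta$ in (S) is $1$.

A sequence $(\alpha^1,\alpha^2,\dots)$ in $\mathbb N^I$ is *standard* if it is eventually zero and $\alpha^{s+1}\le\tau\alpha^s$ for all $s$.

### 1.3. New results

**Theorem 1.** *Let $n,r\ge1$, and let $\Bbbk$ be any commutative $\mathcal Z$-algebra. Then $\Bbbk\otimes_{\mathcal Z}S(n,r)$ has the following finite presentation. The generators are $1_\lambda$ $(\lambda\in\Lambda)$, $e_\alpha$ $(\alpha\in\mathbb N^I,\ 0<|\alpha|\le r)$ and $R'$. Put $e_0=1$, $e_\alpha=0$ for $|\alpha|>r$, and $R=\sum_{\lambda\in\Lambda}1_\lambda e_\lambda$. The relations are:*

* **(A1)** *the $1_\lambda$ are orthogonal idempotents with sum $1$;*
* **(A2)** *$1_\lambda e_\alpha=e_\alpha1_{\lambda-\bar\alpha}$ for $\lambda\in\mathbb Z^I$, and $1_\lambda e_\alpha=0$ unless $\alpha\le\lambda$;*
* **(A3)** *(S) holds whenever $|\alpha|,|\beta|\le r$ and $\beta\not\le\tau\alpha$;*
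* **(A4)** *$RR'=R'R=1$.*

*A basis consists of the elements $R^N1_\lambda e_{\alpha^1}e_{\alpha^2}\cdots$ with $N\in\mathbb Z$, $\lambda\in\Lambda$, $(\alpha^s)$ standard, $\alpha^1\le\lambda$ and $\alpha^1\ne\lambda$.*

This includes roots of unity, positive characteristic and $q=1$.

For the second presentation let $n\ge2$ and $\ell=\lfloor r/n\rfloor$. Take generators $E_i,F_i,K_i^{\pm1}$ $(i\in I)$, $D_1,\dots,D_\ell$ and $R'$ over $\mathbb Q(v)$. First impose the Doty–Green relations, omitting the Serre relations:
$$\begin{gathered}
K_iK_j=K_jK_i,\qquad K_iK_i^{-1}=K_i^{-1}K_i=1,\qquad K_1\cdots K_n=v^r,\qquad\prod_{s=0}^r(K_i-v^s)=0,\\
K_iE_j=v^{\delta_{i,j}-\delta_{i,j+1}}E_jK_i,\qquad K_iF_j=v^{\delta_{i,j+1}-\delta_{i,j}}F_jK_i,\\
[E_i,F_j]=\delta_{i,j}\frac{K_iK_{i+1}^{-1}-K_i^{-1}K_{i+1}}{v-v^{-1}}.
\end{gathered}\tag{B1}$$
The elements
$$1_\lambda=\prod_{i\in I}\ \prod_{0\le s\le r,\ s\ne\lambda_i}\frac{K_i-v^s}{v^{\lambda_i}-v^s}\qquad(\lambda\in\Lambda)$$
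then satisfy (A1), and $K_i=\sum_\lambda v^{\lambda_i}1_\lambda$. Put
$$e_i=E_iK_i,\qquad f_i=F_iK_{i+1},\qquad e_i^{(k)}=e_i^k/k!_q,\qquad D_m=0\quad(m>\ell).$$
For $\alpha\in\mathbb N^I$ define a noncommutative polynomial $e_\alpha$ in the $e_i$ and $D_m$ by the following rules.

1. If some $\alpha_j$ is zero, take the least such $j\in\{1,\dots,n\}$ and put
$$e_\alpha=e_{j-1}^{(\alpha_{j-1})}e_{j-2}^{(\alpha_{j-2})}\cdots e_{j-n+1}^{(\alpha_{j-n+1})}.$$
2. If $\alpha=m\delta$ with $m\ge1$, put $e_\alpha=D_m$.
3. Otherwise take the least $i\in\{1,\dots,n\}$ with $\alpha_i>\alpha_{i+1}$ and put
$$e_\alpha=\sum_{k=1}^{\alpha_i}(-1)^{k-1}q^{k(k-1)/2-k\alpha_{i+1}}\,e_i^{(k)}e_{\alpha-k\varepsilon_i}.$$

Again put $R=\sum_{\lambda\in\Lambda}1_\lambda e_\lambda$.

**Theorem 2.** *Let $n\ge2$ and $r\ge1$. Then $\mathbf S(n,r)$ is presented by $E_i,F_i,K_i^{\pm1},D_1,\dots,D_\ell,R'$ subject to (B1) and the following relations, for $i\in I$ and $1\le m,m'\le\ell$:*

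* **(B2)** *$[K_i,D_m]=[D_m,D_{m'}]=0$;*
* **(B3)** *$1_\lambda D_m=0$ if $\min_j\lambda_j<m$;*
* **(B4)** *$(q-1)[D_m,f_i]=q^{-m}(qK_i^2-K_{i+1}^2)\,e_{m\delta-\varepsilon_i}$;*
* **(B5)** *$RR'=R'R=1$.*

*If $r<n$, then $R'$ and (B5) can be omitted, so (B1) alone suffices. If $r=\ell n$, then $\mathbf S(n,r)$ cannot be generated by the $E_i,F_i,K_i^{\pm1}$ and fewer than $\ell+1$ further elements.*

The Serre relations hold in $\mathbf S(n,r)$ [Lu], so they may be added to the list. Thus the case $r<n$ contains the main theorem of [DGr].

**Theorem 3.** *For $n\ge1$, the generic untwisted Hall algebra over $\mathcal Z$ of the cyclic quiver with $n$ vertices is presented by the classes $u_\alpha$ $(\alpha\in\mathbb N^I)$ of the semisimple representations, subject to $u_0=1$ and the relations (S) for all $\beta\not\le\tau\alpha$.*

Deng, Du and Fu asked for "quantum Serre relations" among these generators; see the problems listed in the introduction of [DDF]. Du and Fu [DF] gave a presentation whose relations multiply a semisimple generator by an arbitrary basis element. The relations in Theorem 3 are quadratic and involve only the semisimple generators.

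Theorem 4, in §6, describes the kernel of the map from the quantum loop algebra onto $\mathbf S(n,r)$.

We obtain $S$ by truncating the Hall algebra and then inverting the rotation $R$. For $n=1$ this is the classical route to the spherical Hecke algebra of $GL_r$ [Ma, Ch. V].

## 2. Preliminaries

The algebras below have bases whose structure constants are polynomials in $q$. These polynomials count points over finite fields $\mathbb F$ at $q=|\mathbb F|$. Identities may therefore be checked over all finite fields.

### 2.1. The affine $q$-Schur algebra

We use the realization in [Lu, §1], which agrees with the Hecke algebra definition of [Gr] by [VV, Prop. 7.4].

Let $V$ be a free $\mathbb F[t,t^{-1}]$-module of rank $r$. A *lattice* is the $\mathbb F[t]$-span of a basis of $V$. A *chain* is a sequence $L=(L_i)_{i\in\mathbb Z}$ of lattices with $L_{i-1}\subset L_i$ and $L_{i-n}=tL_i$. Its *type* $\lambda\in\Lambda$ is given by $\lambda_i=\dim L_i/L_{i-1}$.

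The $\operatorname{Aut}(V)$-orbits on pairs of chains are indexed by the matrices $(a_{ij})_{i,j\in\mathbb Z}$ over $\mathbb N$ with $a_{i+n,j+n}=a_{ij}$ and $\sum_{i=1}^n\sum_ja_{ij}=r$. A representative $(L,L')$ is given by
$$V=\bigoplus_{i,j}V_{ij},\quad\dim V_{ij}=a_{ij},\quad tV_{ij}=V_{i-n,j-n},\quad L_k=\bigoplus_{i\le k}V_{ij},\quad L'_k=\bigoplus_{j\le k}V_{ij}.\tag{2.1}$$
The characteristic functions of the orbits give a $\mathcal Z$-basis of $S$. The product is
$$(xy)(L,L'')=\sum_{L'}x(L,L')y(L',L'').$$
Let $1_\lambda$ be the characteristic function of the pairs $(L,L)$ with $L$ of type $\lambda$. Let $S^+$ be the subalgebra of functions supported on pairs with $L'_i\subset L_i$ for all $i$. Its basis is indexed by the upper triangular matrices.

### 2.2. The Hall algebra

Consider finite-dimensional nilpotent representations of the quiver with vertex set $I$ and arrows $i\to i+1$. Each is uniquely a direct sum of uniserial representations, and a uniserial representation is determined by its top vertex and its length.

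The generic Hall algebra $H$ has a $\mathcal Z$-basis $\{u_M\}$ indexed by isomorphism classes. Regarding $u_M$ as a characteristic function, the product is
$$(xy)(M)=\sum_{M'\subset M}x(M/M')\,y(M').$$
The structure constants are polynomials in $q$ [Ri, Gu, Ma]. The algebra $H=\bigoplus_dH_d$ is graded by dimension vectors. We write $u_\alpha$ for the class of the semisimple representation of dimension vector $\alpha$.

Let $d=\alpha+\beta$. The function $u_\alpha u_\beta$ vanishes at $M$ unless $M$ has dimension vector $d$ and consecutive arrows compose to zero. For such $M$ put
$$\rho_i=\operatorname{rank}(M_i\to M_{i+1}),\qquad N_i=d_i-\rho_i-\rho_{i-1}\ge0.$$
The value counts the choices, independently for each $i$, of a $\beta_i$-dimensional subspace of $M_i$ between the incoming image and the outgoing kernel. Hence
$$(u_\alpha u_\beta)(M)=\prod_i\binom{N_i}{\beta_i-\rho_{i-1}}_q=\prod_i\binom{N_i}{\alpha_i-\rho_i}_q.\tag{2.2}$$

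### 2.3. Monomial bases

For chains $L'\subset L$, the spaces $L_i/L'_i$ and the maps induced by inclusion form a nilpotent representation $L/L'$. Its subrepresentations correspond to the chains between $L'$ and $L$. Hence $\zeta(x)(L,L')=x(L/L')$ defines an algebra homomorphism $\zeta:H\to S^+$.

In $S$ put $e_\alpha=\zeta(u_\alpha)$. This is the characteristic function of the pairs with
$$L_{i-1}\subset L'_i\subset L_i,\qquad\dim L_i/L'_i=\alpha_i\qquad\text{for all }i.$$
Relations (A1) and (A2) hold, and $e_\alpha=0$ for $|\alpha|>r$.

For an upper triangular matrix, (2.1) shows that $L/L'$ has $a_{ij}$ uniserial summands with top vertex $i$ and length $j-i$, for $1\le i\le n$ and $j>i$. If $L$ has type $\lambda$, then $a_{ii}=\lambda_i-\sum_{j>i}a_{ij}$. Write $\operatorname{top}M$ for the dimension vector of $M/\operatorname{rad}M$. We obtain:

**(2.3)** *The elements $1_\lambda\zeta(u_M)$ with $\operatorname{top}M\le\lambda$ form the orbit basis of $S^+$. All other elements $1_\lambda\zeta(u_M)$ are zero. In particular, $x\mapsto1_\lambda\zeta(x)$ is injective on $H_d$ if $d\le\lambda$.*

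The next lemma uses the familiar radical filtration argument; compare [VV, DDX].

**Lemma 2.1.** *The products $u_{\alpha^1}u_{\alpha^2}\cdots$ with $(\alpha^s)$ standard form a basis of $H$. The products $1_\lambda e_{\alpha^1}e_{\alpha^2}\cdots$ with $(\alpha^s)$ standard and $\alpha^1\le\lambda\in\Lambda$ form a basis of $S^+$.*

*Proof.* Let $M$ have multiplicities $a_{ij}$ as above, and let $\alpha^s$ be the dimension vector of $\operatorname{rad}^{s-1}M/\operatorname{rad}^sM$. Then $\alpha^s_{i+s-1}=\sum_{j\ge i+s}a_{ij}$. So $M\mapsto(\alpha^s)$ is a bijection from isomorphism classes to standard sequences, and $\alpha^1=\operatorname{top}M$.

Put $h(M)=\sum_{s\ge1}\dim\operatorname{rad}^sM$. The value of $u_{\alpha^1}u_{\alpha^2}\cdots$ at a representation $X$ counts the filtrations $X=X^0\supset X^1\supset\cdots$ ending in $0$ with semisimple layers of dimension vectors $\alpha^1,\alpha^2,\dots$. Any such filtration satisfies $\operatorname{rad}^sX\subset X^s$, so $h(X)\le h(M)$. Equality forces it to be the radical filtration, and then $X\cong M$. Thus
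$$u_{\alpha^1}u_{\alpha^2}\cdots\in u_M+\sum_{h(X)<h(M)}\mathcal Zu_X .$$
This proves the first assertion. Applying $1_\lambda\zeta$ and using (2.3) proves the second. ∎

### 2.4. Inverting the rotation

In $S$, the element $R=\sum_\lambda1_\lambda e_\lambda$ is the characteristic function of the pairs with $L'_i=L_{i-1}$ for all $i$. It is therefore invertible, and $RS^+=S^+R$. Right multiplication by $R$ shifts the columns of each indexing matrix one step to the right. So for every $x\in S$ we have $xR^N\in S^+$ for large $N$.

The following lemma holds over $\mathcal Z$ and over $\mathbb Q(v)$.

**Lemma 2.2.** *Let $\xi:Q\to S$ and $\psi:S^+\to Q$ be algebra homomorphisms such that $\xi\psi$ is the inclusion. Suppose that $\psi(R)$ has a right inverse, and that $Q$ is generated by elements $y$ with $y\psi(R)\in\psi(S^+)$. Then $\xi$ is an isomorphism.*

*Proof.* The image of $\xi$ contains $S^+$ and $R^{-1}$, so $\xi$ is surjective. Since $RS^+=S^+R$, the elements $y$ with $y\psi(R)^N\in\psi(S^+)$ for large $N$ form a subalgebra. By hypothesis it is all of $Q$. If $\xi(y)=0$, then $y\psi(R)^N=0$ for large $N$, because $\xi$ is injective on $\psi(S^+)$. The right inverse gives $y=0$. ∎

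## 3. The straightening law

For integers $m$ and $k,k'\ge0$, put $N=k+k'-m$ and define the finite sums
$$P(m;k,k')=\sum_{j\in\mathbb Z}q^{j(j-m)}\binom{m-1}j_q\binom N{k-j}_q,\qquad P'(m;k,k')=\sum_{j\in\mathbb Z}q^{j(j-m)}\binom{m-1}{j-1}_q\binom N{k-j}_q.$$

**Lemma 3.1.** $(1-q^k)P(m;k,k')=(1-q^{k'})P'(m;k,k')$.

*Proof.* For all integers $a,j$,
$$(1-q^j)\binom aj_q=(1-q^{a-j+1})\binom a{j-1}_q.\tag{3.1}$$
In the $j$th term of $(1-q^k)P-(1-q^{k'})P'$ substitute
$$1-q^k=(1-q^j)+q^j(1-q^{k-j}),\qquad1-q^{k'}=(1-q^{m-j})+q^{m-j}(1-q^{N-k+j}).$$
The contributions of the first summands cancel, by (3.1) with $a=m-1$. What remains is
$$q^{j(j+1-m)}(1-q^{k-j})\binom{m-1}j_q\binom N{k-j}_q-q^{(j-1)(j-m)}(1-q^{N-k+j})\binom{m-1}{j-1}_q\binom N{k-j}_q.$$
Call the first product $w_j$. By (3.1) with $a=N$, the second product is $w_{j-1}$. Only finitely many $w_j$ are nonzero, so the sum over $j$ is zero. ∎

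**Proposition 3.2.** *The elements $u_\alpha\in H$ satisfy (S) whenever $\beta\not\le\tau\alpha$.*

*Proof.* Evaluate the left side of (S) at a representation $M$ as in (2.2), and put $k_i=\beta_i-\rho_{i-1}$. Then
$$N_i=k_i+k_{i+1}-\mu_i,\qquad(u_{\alpha+\gamma}u_{\beta-\gamma})(M)=\prod_i\binom{N_i}{k_i-\gamma_i}_q.$$
If some $k_i$ is negative, every term vanishes. So assume all $k_i\ge0$.

The last product vanishes unless $\gamma\le\beta$, and the coefficient in (S) vanishes unless $\gamma\ge0$. We may therefore sum over all $\gamma\in\mathbb Z^I$. The value is then
$$\prod_iP_i-\prod_iP'_i,\qquad\text{where }P_i=P(\mu_i;k_i,k_{i+1}),\quad P'_i=P'(\mu_i;k_i,k_{i+1}).$$
There are three cases.

* *All $k_i$ are positive.* Multiply the identities of Lemma 3.1 over $i\in I$ and cancel $\prod_i(1-q^{k_i})$. This gives $\prod P_i=\prod P'_i$.
* *Some but not all $k_i$ vanish.* Choose $i$ with $k_i>0=k_{i+1}$. Then $P_i=0$ by Lemma 3.1, and $P'_{i+1}=0$ by definition. Both products vanish.
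* *All $k_i$ vanish.* Then $\mu_i=-N_i\le0$ for every $i$, contrary to $\beta\not\le\tau\alpha$. ∎

## 4. Proofs of Theorems 1 and 3

Consider a word $e_{\alpha^1}\cdots e_{\alpha^p}$, where letters $e_0=1$ are allowed. Suppose $\alpha^{s+1}\not\le\tau\alpha^s$ for some $s$. Then (S) expresses the word as a $\mathcal Z$-combination of words with the same length and total degree, and with lexicographically larger $(|\alpha^1|,\dots,|\alpha^p|)$. There are finitely many words of given length and total degree. So repeated use of (S) expresses every word in terms of standard words.

**Proof of Theorem 3.** By Proposition 3.2, the algebra with the stated presentation maps to $H$. It is spanned by standard words, and these map to a basis by Lemma 2.1. ∎

**Proposition 4.1.** *The algebra $S^+$ is presented by the $1_\lambda$ and $e_\alpha$ subject to (A1)–(A3).*

*Proof.* Let $A^+$ be the algebra with this presentation. It maps to $S^+$ by §2.3 and Proposition 3.2. By (A1) and (A2), it is spanned by the elements $1_\lambda e_{\alpha^1}\cdots e_{\alpha^p}$. Words containing a letter $e_\alpha$ with $|\alpha|>r$ are zero, so the straightening above uses only the relations (A3). By (A2), we may then discard the standard words with $\alpha^1\not\le\lambda$. The remaining spanning set maps to the basis in Lemma 2.1. ∎

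**Proof of Theorem 1.** Presentations and bases are preserved by base change, so take $\Bbbk=\mathcal Z$. Let $Q$ be the algebra defined by (A1)–(A4). It maps to $S$ with $R'\mapsto R^{-1}$. Proposition 4.1 gives $\psi:S^+\to Q$, and Lemma 2.2 gives $Q\cong S$.

We have $1_\lambda e_\lambda=R1_{\tau\lambda}$. So left multiplication by $R$ maps the basis of $S^+$ in Lemma 2.1 bijectively onto its subset with $\alpha^1=\lambda$. That basis therefore consists of the elements listed in Theorem 1 with $N\ge0$. Since $S=\bigcup_{N\ge0}R^{-N}S^+$, the basis assertion follows. ∎

## 5. Proof of Theorem 2

From now on $n\ge2$. Put $\mathbf H=\mathbb Q(v)\otimes H$ and $\mathbf S^+=\mathbb Q(v)\otimes S^+$. We will show that (B1)–(B4) imply (A1)–(A3), and then apply Lemma 2.2.

### 5.1. Relations in the Hall algebra

**Lemma 5.1.** *For $d\in\mathbb N^I$, the following hold in $H$:*
$$\sum_{k=0}^{d_i}(-1)^kq^{k(k-1)/2-kd_{i+1}}\,u_{k\varepsilon_i}u_{d-k\varepsilon_i}=0\qquad\text{if }d_i>d_{i+1},\tag{5.1}$$
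$$\sum_{k=0}^{d_i}(-1)^kq^{k(k-1)/2-kd_{i-1}}\,u_{d-k\varepsilon_i}u_{k\varepsilon_i}=0\qquad\text{if }d_i>d_{i-1}.\tag{5.2}$$
*Moreover, the elements $u_{m\delta}$ commute with one another.*

*Proof.* By the $q$-binomial theorem, for $N\ge0$ the sum $\sum_k(-1)^kq^{k(k-1)/2-kc}\binom N{k-\rho}_q$ is a unit times $\prod_{s=0}^{N-1}(1-q^{s+\rho-c})$. It therefore vanishes when $\rho\le c<\rho+N$.

Evaluate (5.1) at $M$ using the second product in (2.2). Only the factor at $i$, namely $\binom{N_i}{k-\rho_i}_q$, depends on $k$. The factor at $i-1$ vanishes unless $\rho_{i-1}=0$. In that case $\rho_i\le d_{i+1}<d_i=\rho_i+N_i$, so the sum is zero.

For (5.2) use the first product in (2.2). The factor at $i$ is $\binom{N_i}{k-\rho_{i-1}}_q$, and the factor at $i+1$ vanishes unless $\rho_i=0$. In that case $\rho_{i-1}\le d_{i-1}<d_i=\rho_{i-1}+N_i$.

Finally, $(u_{a\delta}u_{b\delta})(M)$ vanishes unless all $\rho_i\le\min(a,b)$. It then equals $\prod_iN_i!_q/\bigl((a-\rho_i)!_q(b-\rho_i)!_q\bigr)$, which is symmetric in $a$ and $b$. ∎

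**Lemma 5.2.** *Let $d\in\mathbb N^I\setminus\mathbb N\delta$. Suppose an algebra contains elements $1_\lambda$ satisfying (A1), and elements $e_\alpha$ $(\alpha\le d)$ with $e_0=1$ and $1_\lambda e_\alpha=e_\alpha1_{\lambda-\bar\alpha}$. Suppose the $e_\alpha$ satisfy (5.1) and (5.2) in degree $d$. If the implication*
$$\alpha\not\le\lambda\ \Longrightarrow\ 1_\lambda e_\alpha=0$$
*holds for all $\alpha\le d$ other than $d$, then it holds for $\alpha=d$.*

*Proof.* Let $\lambda_j<d_j$.

Suppose $d_{j-1}\le d_j$. Since $d$ is not constant, there is $i$ with $d_i>d_{i+1}$, and necessarily $i+1\ne j$. By (5.1), $1_\lambda e_d$ is a combination of the elements $e_{k\varepsilon_i}1_{\lambda'}e_{d-k\varepsilon_i}$ with $k\ge1$ and $\lambda'=\lambda-k\varepsilon_i+k\varepsilon_{i+1}$. These vanish because $\lambda'_j<(d-k\varepsilon_i)_j$.

Suppose $d_{j-1}>d_j$. Choose $i$ with $d_i>d_{i-1}$, so that $i\ne j$. By (5.2), $1_\lambda e_d$ is a combination of the elements $1_\lambda e_{d-k\varepsilon_i}e_{k\varepsilon_i}$ with $k\ge1$. These vanish because $\lambda_j<(d-k\varepsilon_i)_j$. ∎

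Let $\mathcal F$ be the free $\mathbb Q(v)$-algebra on generators $x_i$ of degree $\varepsilon_i$ and $y_m$ of degree $m\delta$, for $i\in I$ and $m\ge1$. Define $x_\alpha\in\mathcal F_\alpha$ by rules 1–3 of §1.3, with $x_i,y_m$ in place of $e_i,D_m$. Define
$$\pi:\mathcal F\to\mathbf H,\qquad\pi(x_i)=u_{\varepsilon_i},\qquad\pi(y_m)=u_{m\delta}.$$

Then $\pi(x_\alpha)=u_\alpha$ for all $\alpha$. Indeed, counting complete flags gives $u_{\varepsilon_i}^k=k!_q\,u_{k\varepsilon_i}$. The product in rule 1 takes the value $1$ at a representation $M$ of dimension vector $\alpha$ if each $M_{j+1}\oplus\dots\oplus M_s$ $(j<s<j+n)$ is a subrepresentation, and $0$ otherwise. This condition says that all arrows vanish. Rule 3 is (5.1).

In particular $\pi$ is surjective, by Lemma 2.1. Let $J=\bigoplus_dJ_d$ be its kernel.

We use the following theorem of Ringel, Schiffmann and Hubery [Ri, Sc, Hu]; see also [DDF, §§1.3–1.4].

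> Give $\mathbf H$ the twisted product $x*y=v^{\bar d\cdot d'}xy$ for $x\in\mathbf H_d$, $y\in\mathbf H_{d'}$. The subalgebra generated by the $u_{\varepsilon_i}$ is presented by the quantum Serre relations of type $A_{n-1}^{(1)}$. The whole algebra is the tensor product of this subalgebra with a polynomial algebra on central elements $\omega_m$ of degree $m\delta$, $m\ge1$.

The twist only rescales words, and it is trivial if either degree lies in $\mathbb N\delta$. So the same statement holds for the untwisted product, with rescaled Serre relations. No Serre relation has degree in $\mathbb N\delta$.

**Lemma 5.3.** *The ideal $J$ is generated by the spaces $J_d$ with $d\notin\mathbb N\delta$ and the commutators $[y_a,y_b]$.*

*Proof.* Let $J'$ be the ideal they generate. Then $J'\subset J$ by Lemma 5.1.

Write $u_{m\delta}=s_m\omega_m+p_m$, where $s_m$ is a scalar and $p_m$ is a homogeneous polynomial in the $u_{\varepsilon_i}$ and $\omega_1,\dots,\omega_{m-1}$. Every word of $p_m$ has at least two letters. We have $s_m\ne0$: otherwise the surjectivity of $\pi$ would put $\omega_m$ in the square of the augmentation ideal, contrary to the tensor decomposition.

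Define $z_m\in\mathcal F$ recursively by $y_m=s_mz_m+p_m(x,z)$. The $x_i$ and $z_m$ freely generate $\mathcal F$, and $\pi(z_m)=\omega_m$. So $J$ is generated by the Serre elements, the $[z_m,x_i]$ and the $[z_a,z_b]$. The first two families lie in $J'$.

We show $[z_a,z_b]\in J'$ by induction on $a+b$. The element
$$w=[y_a,y_b]-s_as_b[z_a,z_b]\in J$$
is a combination of words in $x,z$ of degree $(a+b)\delta$ with at least three letters. Any two letters $z_c,z_{c'}$ of such a word satisfy $c+c'<a+b$. By induction, $w\equiv\sum_\nu w_\nu z^\nu$ modulo $J'$, where the $z^\nu$ are distinct ordered monomials in the $z_m$ and the $w_\nu$ involve only the $x_i$. Since $\pi(w)=0$, the tensor decomposition gives $\pi(w_\nu)=0$. Each $w_\nu$ thus lies in the ideal generated by the Serre elements. Hence $w\in J'$, and so $[z_a,z_b]\in J'$. ∎

### 5.2. A commutator formula

In $\mathbf S$ put $K_i=\sum_\lambda v^{\lambda_i}1_\lambda$ and $f_\alpha(L,L')=e_\alpha(L',L)$. Write $e_i=e_{\varepsilon_i}$ and $f_i=f_{\varepsilon_i}$. The usual Chevalley generators are $E_i=e_iK_i^{-1}$ and $F_i=f_iK_{i+1}^{-1}$.

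**Lemma 5.4.** *In $\mathbf S$, for all $\alpha\in\mathbb N^I$,*
$$(q-1)[e_\alpha,f_i]=\bigl(q^{1-\alpha_i}K_i^2-q^{-\alpha_{i+1}}K_{i+1}^2\bigr)e_{\alpha-\varepsilon_i}.\tag{5.3}$$

*Proof.* Evaluate at $(L,L'')$ with $L$ of type $\lambda$, and put $c=\dim L''_i/(L_i\cap L''_i)$. The functions $e_\alpha f_i$, $f_ie_\alpha$ and $e_{\alpha-\varepsilon_i}$ all vanish unless the following hold:

* $L_{j-1}\subset L''_j$ for all $j$;
* $L''_j\subset L_j$ with codimension $\alpha_j$ for $j\not\equiv i$;
* $\dim L_i/(L_i\cap L''_i)=\alpha_i-1+c$.

Assume these conditions. Then $e_\alpha f_i$ counts the hyperplanes $X$ of $L''_i$ with $L_{i-1}\subset X\subset L_i$. Likewise $f_ie_\alpha$ counts the spaces $Y$ that contain $L_i$ as a hyperplane and satisfy $L''_i\subset Y\subset L''_{i+1}$. The value of $e_{\alpha-\varepsilon_i}$ is $1$ if $c=0$, and $0$ otherwise.

If $c\ge2$, both counts are $0$. If $c=1$, both are $1$, with $X=L_i\cap L''_i$ and $Y=L_i+L''_i$. If $c=0$, we count hyperplanes in $L''_i/L_{i-1}$ and lines in $L''_{i+1}/L_i$. The difference is then $(q^{\lambda_i-\alpha_i+1}-q^{\lambda_{i+1}-\alpha_{i+1}})/(q-1)$. ∎

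Let $B$ be the algebra defined by (B1)–(B5). Given the relations for the $K_i$, the commutator relation in (B1) is equivalent to
$$(q-1)[e_j,f_i]=\delta_{i,j}(K_i^2-K_{i+1}^2),$$
which is (5.3) for $\alpha=\varepsilon_j$. Relation (B4) is (5.3) for $\alpha=m\delta$. Since $\pi(x_\alpha)=u_\alpha$, the elements $e_\alpha\in\mathbf S$ obey rules 1–3 with $D_m=e_{m\delta}$. We obtain a homomorphism
$$\xi:B\to\mathbf S,\qquad D_m\mapsto e_{m\delta},\qquad R'\mapsto R^{-1},$$
which sends $E_i,F_i,K_i,e_\alpha$ to the elements of the same names.

Let $\phi:\mathcal F\to B$ be given by $x_i\mapsto e_i$ and $y_m\mapsto D_m$. Thus $\phi(x_\alpha)=e_\alpha$. By (B1) and (B2), we have $1_\lambda\phi(x)=\phi(x)1_{\lambda-\bar d}$ for $x\in\mathcal F_d$.

Define linear maps $\partial'_i,\partial''_i$ on $\mathcal F$ as follows. On the free generators $x_\alpha$, where $\alpha=\varepsilon_j$ or $m\delta$, put
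$$\partial'_ix_\alpha=q^{1-\alpha_i}x_{\alpha-\varepsilon_i},\qquad\partial''_ix_\alpha=q^{-\alpha_{i+1}}x_{\alpha-\varepsilon_i}.$$
Extend them by the rules
$$\partial'_i(xy)=(\partial'_ix)y+q^{-\bar d_i}x\,\partial'_iy,\qquad\partial''_i(xy)=(\partial''_ix)y+q^{-\bar d_{i+1}}x\,\partial''_iy\qquad(x\in\mathcal F_d).$$
By the Leibniz rule, the identity
$$(q-1)[\phi(x),f_i]=K_i^2\,\phi(\partial'_ix)-K_{i+1}^2\,\phi(\partial''_ix)\tag{5.4}$$
holds for a word $x$ as soon as it holds for each letter of $x$.

**Lemma 5.5.** *If $x\in\mathcal F_d$ and $\pi(x)=s\,u_d$ for a scalar $s$, then*
$$\pi(\partial'_ix)=s\,q^{1-d_i}u_{d-\varepsilon_i},\qquad\pi(\partial''_ix)=s\,q^{-d_{i+1}}u_{d-\varepsilon_i}.$$
*In particular, $\partial'_i$ and $\partial''_i$ preserve $J$.*

*Proof.* Let $a,b\in\mathbf H_{d-\varepsilon_i}$ be the differences between the two sides of the respective equations. By Lemma 5.4, identity (5.4) holds in $\mathbf S(n,r')$ for every $r'\ge1$, with $\zeta\pi$ in place of $\phi$. Comparing it with (5.3) for $\alpha=d$ gives
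$$1_\lambda\zeta(q^{\lambda_i}a-q^{\lambda_{i+1}}b)=0\quad\text{in }\mathbf S(n,|\lambda|)$$
for all nonzero $\lambda\in\mathbb N^I$. By (2.3), $q^{\lambda_i}a=q^{\lambda_{i+1}}b$ for all such $\lambda\ge d$. Varying $\lambda_i$ gives $a=b=0$. ∎

### 5.3. The induction

The next lemma adapts the standard argument that derives Serre relations from integrability.

**Lemma 5.6.** *Let $d\notin\mathbb N\delta$. If $w\in\phi(\mathcal F_d)$ commutes with every $f_i$, then $w=0$.*

*Proof.* The vector $\bar d$ is nonzero and has sum zero. So we can choose $i$ with $s=\bar d_i-\bar d_{i+1}>0$.

Left multiplication by $E_i$, $F_i$ and $K_iK_{i+1}^{-1}$ makes $B$ a $U_v(\mathfrak{sl}_2)$-module in which $1_\lambda B$ has weight $\lambda_i-\lambda_{i+1}$. Since $\Lambda$ is finite, $E_i$ and $F_i$ are nilpotent. So $B$ is a direct sum of finite-dimensional simple modules. On each $1_\lambda B$, the element $f_i$ acts as a nonzero multiple of $F_i$. Hence $B$ is spanned by elements $f_i^ju$ with $u\in1_\lambda B$, $E_iu=0$ and $p=\lambda_i-\lambda_{i+1}\ge0$.

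For such $u$ we have $f_i^{p+1}wu=wf_i^{p+1}u=0$. But $wu\in1_{\lambda+\bar d}B$ has weight $p+s\ge p+1$, and $F_i^{p+1}$ is injective on that weight space. So $wu=0$, and $wf_i^ju=0$ for all $j$. Thus $wB=0$, and $w=0$. ∎

**Proposition 5.7.** *For every $d\in\mathbb N^I$, the following hold in $B$:*

* **(a)** *identity (5.4) holds for all $x\in\mathcal F_d$;*
* **(b)** *$\phi(J_d)=0$;*
* **(c)** *$1_\lambda e_d=0$ unless $d\le\lambda$.*

*Proof.* We use induction on $|d|$. The case $d=0$ is trivial.

(a) By induction and the Leibniz rule, we need only consider a free generator of degree $d$. For $x_j$ use (B1), and for $y_m$ with $m\le\ell$ use (B4). For $y_m$ with $m>\ell$ we must show that
$$(q^{1-m+\lambda_i}-q^{-m+\lambda_{i+1}})\,1_\lambda e_{m\delta-\varepsilon_i}=0\qquad(\lambda\in\Lambda).$$
By (c) in lower degree, we may assume $\lambda\ge m\delta-\varepsilon_i$. Since $r\le mn-1$, this forces $\lambda=m\delta-\varepsilon_i$, and then the scalar is zero.

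(b) Suppose $d\notin\mathbb N\delta$, and let $x\in J_d$. By Lemma 5.5 and induction, $\phi(\partial'_ix)=\phi(\partial''_ix)=0$. By (a), $\phi(x)$ commutes with every $f_i$. So it vanishes by Lemma 5.6.

Suppose $d\in\mathbb N\delta$. By Lemma 5.3, $J_d$ lies in the ideal generated by components of $J$ of smaller total degree and by the $[y_a,y_b]$. These are killed by $\phi$, by induction and (B2).

(c) For $d=m\delta$, use (B3) if $m\le\ell$, and $D_m=0$ if $m>\ell$. For other $d$, part (b) shows that the $e_\alpha$ satisfy (5.1) and (5.2) in degree $d$. So Lemma 5.2 applies. ∎

### 5.4. Completion of the proof

**The presentation.** By Proposition 5.7(b), $\phi$ factors through $\mathbf H$. So the $e_\alpha\in B$ satisfy (S). By Proposition 5.7(c), they satisfy (A2) and vanish for $|\alpha|>r$. Proposition 4.1 now gives $\psi:\mathbf S^+\to B$ such that $\xi\psi$ is the inclusion. The image of $\psi$ contains $K_i^{\pm1}$, $E_i$, $D_m$ and $R'R=1$. Since $F_i=vK_{i+1}^{-1}f_i$, Lemma 2.2 reduces us to showing that it contains $f_iR$.

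By Proposition 5.7(a), (b) and Lemma 5.5, formula (5.3) holds in $B$ for every $\alpha$. Let $\lambda\in\Lambda$ and $\alpha=\lambda+\varepsilon_i-\varepsilon_{i+1}$, so that $1_\lambda f_i=f_i1_\alpha$. If $\lambda_{i+1}=0$, this element is zero. Otherwise $\alpha\in\Lambda$ and $1_\lambda e_\alpha=0$. Multiplying (5.3) on the left by $1_\lambda$ then gives
$$1_\lambda f_iR=1_\lambda f_ie_\alpha=1_\lambda e_{\lambda-\varepsilon_{i+1}}.$$
Summing over $\lambda$ gives $f_iR\in\psi(\mathbf S^+)$. Hence $\xi$ is an isomorphism.

**The case $r<n$.** We show that (B1) alone makes $R$ invertible. Suppose $\nu\in\Lambda$ has $(\nu_i,\nu_{i+1})=(c,0)$, and let $\nu'$ be obtained by exchanging these entries. Then $E_i1_\nu=0=F_i1_{\nu'}$. The $U_v(\mathfrak{sl}_2)$ relations give
$$E_i^cF_i^c1_\nu=z\,1_\nu,\qquad F_i^cE_i^c1_{\nu'}=z\,1_{\nu'},\qquad z=\prod_{s=1}^c\Bigl(\frac{v^s-v^{-s}}{v-v^{-1}}\Bigr)^2\ne0.$$
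This is the cancellation principle of [DGr]. It shows that $1_\nu e_i^{(c)}1_{\nu'}$ is invertible relative to the idempotents $1_\nu$ and $1_{\nu'}$.

Every $\lambda\in\Lambda$ has a zero entry. By rule 1, $1_\lambda e_\lambda$ is a product of elements of the above form, which move that zero from position $j$ to positions $j-1,j-2,\dots$ in turn. So $1_\lambda e_\lambda$ is invertible relative to $1_\lambda$ and $1_{\tau\lambda}$. Since $\tau$ permutes $\Lambda$, the sum $R$ is invertible.

**Optimality for $r=\ell n$.** The assignment
$$E_i,F_i\mapsto0,\qquad K_i\mapsto v^\ell,\qquad D_m\mapsto X_m,\qquad R'\mapsto X_\ell^{-1}$$
kills $1_\lambda$ for $\lambda\ne\ell\delta$, and kills $e_\alpha$ for $\alpha\notin\mathbb N\delta$. It therefore respects (B1)–(B5). It defines a surjection
$$\mathbf S\to\mathbb Q(v)[X_1,\dots,X_{\ell-1},X_\ell^{\pm1}]$$
that sends all Chevalley generators to scalars. The target has transcendence degree $\ell$. If $\ell$ elements generated it, it would be a polynomial ring, which is impossible because it has a nonscalar unit. This completes the proof of Theorem 2. ∎

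## 6. The kernel of the map from the quantum loop algebra

Let $n\ge2$, and let $\mathfrak D$ be the double Ringel–Hall algebra of the cyclic quiver over $\mathbb Q(v)$. It is isomorphic to the quantum loop algebra of $\mathfrak{gl}_n$. We use the following facts from [DDF, Chs. 2–3].

* The algebra $\mathfrak D$ is generated by commuting elements $K_i^{\pm1}$, a copy $\{x^+\}$ of the twisted Hall algebra, and a copy $\{x^-\}$ of its opposite. For $x\in\mathbf H_d$ we have $K_ix^\pm=v^{\pm\bar d_i}x^\pm K_i$.
* There is a surjection $\xi_r:\mathfrak D\to\mathbf S$ with $\xi_r(K_i)=K_i$. In our basis it satisfies
$$1_\lambda\xi_r(u_\alpha^+)=v^{|\alpha|-\alpha\cdot\lambda}1_\lambda e_\alpha,\qquad1_\lambda\xi_r(u_\alpha^-)=v^{|\alpha|-\tau\alpha\cdot\lambda}1_\lambda f_\alpha.$$

Write $K^\alpha=\prod_iK_i^{\alpha_i}$, and define $1_\lambda\in\mathfrak D$ by the polynomial formula in §1.3. Put
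$$\mathsf e_\alpha=v^{-|\alpha|}K^\alpha u_\alpha^+,\qquad\mathsf f_\alpha=v^{-|\alpha|}K^{\tau\alpha}u_\alpha^-,\qquad\mathsf R=\sum_{\lambda\in\Lambda}1_\lambda\mathsf e_\lambda,\qquad\mathsf R'=\sum_{\lambda\in\Lambda}\mathsf f_\lambda1_\lambda.$$

**Theorem 4.** *For all $n\ge2$ and $r\ge1$, the kernel of $\xi_r$ is generated as an ideal by the following elements, where $\lambda\in\Lambda$, $i\in I$ and $m\ge1$:*

1. *$K_1\cdots K_n-v^r$ and $\prod_{s=0}^r(K_i-v^s)$;*
2. *$1_\lambda\mathsf e_{m\delta}$, for $\min_j\lambda_j<m$;*
3. *$1_\lambda(\mathsf f_\alpha\mathsf R-\mathsf e_{\lambda-\tau\alpha})$, for $\alpha=\varepsilon_i$ and $\alpha=m\delta$;*
4. *$\mathsf R\mathsf R'-1$.*

*Proof.* The map $\xi_r$ sends $\mathsf e_\alpha,\mathsf f_\alpha,\mathsf R,\mathsf R'$ to $e_\alpha,f_\alpha,R,R^{-1}$. The element $f_\alpha R$ is the characteristic function of the pairs $(L,L')$ with $L_{j-1}\subset L'_j\subset L_j$ and $\dim L'_j/L_{j-1}=\alpha_{j-1}$ for all $j$. Hence $1_\lambda f_\alpha R=1_\lambda e_{\lambda-\tau\alpha}$. So all the listed elements lie in the kernel.

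Let $Q$ be the quotient of $\mathfrak D$ by them. The map $x\mapsto v^{-|d|}K^dx^+$, for $x\in\mathbf H_d$, is a homomorphism from the untwisted Hall algebra. Indeed, the factor in $x^+K^{d'}=v^{-\bar d\cdot d'}K^{d'}x^+$ cancels the twist. So the $\mathsf e_\alpha$ satisfy (S), (5.1) and (5.2).

By items 1 and 2, Lemma 5.2 and induction on $|\alpha|$, relations (A1) and (A2) hold in $Q$ for all $\alpha$. In particular $\mathsf e_\alpha=0$ in $Q$ for $|\alpha|>r$. Proposition 4.1 gives $\psi:\mathbf S^+\to Q$, whose composite with $Q\to\mathbf S$ is the inclusion.

Since $\pi$ is surjective, $Q$ is generated by $\psi(\mathbf S^+)$ and the elements $\mathsf f_{\varepsilon_i}$ and $\mathsf f_{m\delta}$. Items 3 and 4 give the remaining hypotheses of Lemma 2.2. Hence $Q\cong\mathbf S$. ∎
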